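\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

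\begin{document}

\title{Splitting and stability of tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Khan and
Maclagan on global sections, splitting over the projective line,
stability, and Jordan-H\"older and Harder-Narasimhan filtrations of
tropical toric vector bundles.  A splitting is read off from a minimal
set of generators.  Both filtrations come from one rank identity,
which turns slopes of sheaves into slopes of chords in the plane.  By
varying a weight we also obtain uniqueness of the Harder-Narasimhan
filtration without assuming that its terms are modular.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the main theorem of Khan and
Maclagan \cite{KhM} on tropical toric vector bundles.

Klyachko \cite{Kly} classified toric vector bundles in terms of
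filtrations of a vector space, and Di Rocco, Jabbusch, and Smith
\cite{DJS} attached matroids to these filtrations.  Khan and Maclagan,
and independently Kaveh and Manon \cite{KaM}, obtained a tropical
theory by keeping the matroid and discarding the vector space.  We
work with the definitions of \cite{KhM}.

\begin{definition} \label{d:sheaf}
A {\em tropical toric reflexive sheaf} $\cE=(\cM,\cG,\{E^i(j)\})$ of
rank $r$ on $\trop(X_\Sigma)$ consists of a simple rank-$r$ valuated
matroid $\cM$ on a finite set $\cG$ and, for every ray $\rho_i$ of
$\Sigma$, a decreasing chain of flats $(E^i(j))_{j\in\mathbb Z}$ that
runs from $\cG$ to $\emptyset$.  It is a {\em tropical toric vector
bundle} if each maximal cone $\sigma$ admits a basis $B_\sigma$, with
a character $\bu_\bw\in M$ for each $\bw\in B_\sigma$, such that
$\{\bw\in B_\sigma : \bu_\bw\cdot\bv_i\geq j\}$ spans $E^i(j)$ for all
$\rho_i\subseteq\sigma$ and all $j$.
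\end{definition}

A toric vector bundle has one tropicalization for each {\em generating
set} of its fiber (Definition~\ref{d:trop}).  The following is
\cite[Theorem 1.4]{KhM}, with its hypotheses written out.  The terms
in it are defined in the sections where they are used.

\begin{theorem} \label{t:main}
Let $X_\Sigma$ be a complete toric variety, which in the last two
parts is projective and polarized.
\begin{enumerate}
\item \label{i:h0} Every tropicalization $\cE$ of a toric vector
bundle $\cF$ satisfies $h^0(\cE)_\bu=h^0(\cF)_\bu$ for all $\bu\in M$,
and so $h^0(\cE)=h^0(\cF)$ (Proposition~\ref{p:h0}).
\item \label{i:split} A partially modular, tropically minimal,
tropical toric vector bundle on $\trop(\mathbb P^1)$ is a direct sum
of line bundles (Proposition~\ref{p:split}).
\item \label{i:stab} If a toric vector bundle is stable, or
semistable, then so are all its tropicalizations.  Any generating set
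can be enlarged to one for which both converses hold
(Proposition~\ref{p:stab}).
\item \label{i:filt} A tropical toric reflexive sheaf whose flats
$E^i(j)$ are modular has a unique Harder-Narasimhan filtration.  If it
is semistable, then it has a Jordan-H\"older filtration
(Theorems~\ref{t:JH} and \ref{t:HN}).
\end{enumerate}
\end{theorem}

Most of the saving is in Part~\ref{i:filt}.  The proof in \cite{KhM}
passes repeatedly to quotient sheaves.  For this it needs a degree
formula and a see-saw property \cite[7.20, 7.21]{KhM}, a comparison of
iterated restrictions and contractions of valuated matroids
\cite[7.22]{KhM}, and results from lattice theory to ensure that
modularity survives each step.  We stay inside one lattice, and use
nothing about modular flats beyond their definition.  That definition,
applied twice, shows that every slope in question is the slope of a
chord between two points of a fixed finite set in the plane
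(Lemma~\ref{l:rank}).  Each filtration is then an extremal chain.
This picture is standard in Harder-Narasimhan theory; see \cite{Gra},
and \cite{Cor} for the theory on modular lattices.

Part~\ref{i:filt} is also stronger than the original.  Uniqueness is
proved in \cite[Theorem 7.25]{KhM} when the terms of the filtration
are modular too.  Jun, Sistko, and Wright \cite{JSW} recover the
filtration from a proto-abelian category when the whole matroid is
modular.  We need neither assumption, and know of no earlier proof in
this generality.  The idea is to increase one weight in the degree
until a stable interval becomes strictly semistable, and then to cut
the interval in two.  It is adapted from the induction on critical
subspaces used for Brascamp-Lieb inequalities by Bennett, Carbery,
Christ, and Tao \cite{BCCT} and by Valdimarsson \cite{Val}.

Part~\ref{i:split} asks for a basis adapted to two flags.  In
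\cite[Lemma 5.18]{KhM} this is assembled from relative complements,
and spans and ranks are checked by induction.  Jafari and Kaveh
\cite[\S\S3--4]{JK} have related constructions for arbitrary families
of flats, and \cite{KaM} treats matroids with a modular extension.  We
keep the rank count that underlies \cite[Lemma 5.18]{KhM}, but have
nothing to construct: any minimal set of generators is the required
basis.

For Parts~\ref{i:h0} and \ref{i:stab} we follow the ideas of
\cite{DJS}, Devey \cite{Dev}, and \cite{KhM}.  Working with generating
sets makes the lattice embedding theorem \cite[Theorem 3.3]{KhM}
unnecessary.  These two parts rest on known descriptions of the
sections and the stability of an ordinary toric vector bundle, which
are quoted in \cite{KhM} and are proved here in
Proposition~\ref{p:classical}.

Section~\ref{s:background} contains the background on lattices and
toric vector bundles, and Section~\ref{s:trop} defines
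tropicalization.  Splitting and global sections are treated in
Section~\ref{s:properties}, and stability and the two filtrations in
Section~\ref{s:stability}.

\medskip
\noindent {\bf Notation: } The ground field $K$ carries a valuation
$\val$.  The fan $\Sigma$ is complete of dimension $n$, with rays
$\rho_1,\dots,\rho_s$, primitive ray generators $\bv_i$, and invariant
divisors $D_i$.  The torus is $T$, and $\chi^\bu$ is the character
given by an element $\bu$ of the lattice $M$.  References to
\cite{KhM} use the numbering of the version of May 2024.

\section{Background on lattices and toric vector bundles}
\label{s:background}

\subsection{Modular flats}

Our reference for matroids is \cite{Oxl}.  The flats, bases, and rank
function of a valuated matroid are those of its underlying matroid.  A
set {\em spans} the smallest flat that contains it.  The flats form a
lattice, in which $F\meet G$ is the intersection and $F\join G$ is
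spanned by the union.  A pair of flats $(F,G)$ is {\em modular} if
\begin{equation} \label{e:modular}
\rk(F)+\rk(G)=\rk(F\meet G)+\rk(F\join G),
\end{equation}
and a flat $F$ is {\em modular} if this holds for every flat $G$.

\subsection{Toric vector bundles}

Let $\cF$ be a toric vector bundle of rank $r$ on $X_\Sigma$, with
fiber $V$ over the identity of $T$.  Extending vectors to invariant
sections identifies $H^0(T,\cF)$ with $K[M]\otimes V$.  Write $\ord_i$
for the order of vanishing of a section along $D_i$.  The Klyachko
filtrations of $\cF$ are
$$V^i(j)=\{\be\in V : \ord_i(\be)\geq j\}.$$
Since $D_i$ is invariant, the sections over $T$ of order at least $j$
along $D_i$ form a subrepresentation of $T$, and so an $M$-graded
subspace.  Thus, for $\be_\bu\in V$,
\begin{equation} \label{e:ord}
\ord_i\Big(\sum_\bu\chi^{-\bu}\be_\bu\Big)
=\min_\bu\big(\ord_i(\be_\bu)-\bu\cdot\bv_i\big).
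\end{equation}
We write $h^0(\cF)_\bu$ for the dimension of the space of global
sections lying in $\chi^{-\bu}V$.  These numbers sum to $h^0(\cF)$.

When $X_\Sigma$ is polarized by an ample divisor $H$, put
$h_i=D_i\cdot H^{n-1}>0$.  The slope of a torsion-free sheaf $\cS$ is
$\mu(\cS)=c_1(\cS)\cdot H^{n-1}/\rk(\cS)$.  The bundle $\cF$ is {\em
stable} if $\mu(\cS)<\mu(\cF)$ for all subsheaves with $0<\rk(\cS)<r$,
and {\em semistable} if the weak inequalities hold.  For a nonzero
subspace $W\subseteq V$ set
$$a_i(W)=\sum_{j\in\mathbb Z} j\big(\dim (W\cap V^i(j))-\dim (W\cap V^i(j+1))\big),
\qquad \mu(W)=\frac{1}{\dim W}\sum_i h_ia_i(W).$$

The first part of the next proposition is due to Klyachko \cite{Kly},
and the second to Kool \cite{Koo}; see also \cite{BDGP}.  The proof
does not require $X_\Sigma$ to be smooth.

\begin{proposition} \label{p:classical}
Let $\cF$ be a toric vector bundle on $X_\Sigma$.
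\begin{enumerate}
\item We have $h^0(\cF)_\bu=\dim\bigcap_iV^i(\bu\cdot\bv_i)$.
\item The bundle $\cF$ is stable if and only if $\mu(W)<\mu(V)$ for
all subspaces $0\neq W\subsetneq V$, and is semistable if and only if
the weak inequalities hold.
\end{enumerate}
\end{proposition}

\begin{proof}
As $X_\Sigma$ is normal, a section over $T$ extends exactly when all
its orders $\ord_i$ are nonnegative.  This gives (1).

Let $W\subseteq V$ have dimension $k>0$, let $\omega_W$ span
$\Lambda^kW$, and let $\cF_W\subseteq\cF$ be the subsheaf of sections
that take values in $W$ over $T$.  Fix $i$, a character $\pi$ of order
one along $D_i$, and a basis $\be_1,\dots,\be_r$ of $V$ that begins
with a basis of $W$ and contains a basis of every $V^i(j)$.  By
\eqref{e:ord} the sections $\pi^{-\ord_i(\be_l)}\be_l$ are a frame of
$\cF$ on the affine chart of $\rho_i$, and the first $k$ of them are a
frame of $\cF_W$.  So $\omega_W$ has order
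$\sum_{l\leq k}\ord_i(\be_l)=a_i(W)$ along $D_i$, as a section either
of $\det\cF_W$ or of $\Lambda^k\cF$.  In particular
$\mu(\cF_W)=\mu(W)$.

It remains to find, for any subsheaf $\cS$ of rank $k$, a
$k$-dimensional $W$ with $\mu(\cS)\leq\mu(W)$.  The $D_i$ generate the
class group, so $\det\cS\cong\mathcal O(\sum b_iD_i)$ for some
integers $b_i$.  The map $\det\cS\to\Lambda^k\cF$ takes $1$ to a
nonzero section $\omega\in K[M]\otimes\Lambda^kV$ that satisfies the
Pl\"ucker relations and has $\ord_i(\omega)\geq b_i$.  These relations
are homogeneous, so they also hold for the leading coefficient of
$\omega$ in a lexicographic order on $M$.  The leading term is
therefore $\chi^{-\bu}\omega_W$ for some $\bu$ and $W$.  Now
\eqref{e:ord} for $\Lambda^k\cF$ gives $b_i\leq a_i(W)-\bu\cdot\bv_i$.
Multiply by $h_i$ and sum.  Since the principal divisor
$\sum(\bu\cdot\bv_i)D_i$ has degree zero, we get $\mu(\cS)\leq\mu(W)$.
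\end{proof}

\section{Tropicalization of toric vector bundles} \label{s:trop}

In this section we pass from the filtrations of $V$ to a matroid.

\begin{definition} \label{d:trop}
A {\em generating set} for $\cF$ is a finite set $\cG\subseteq V$ of
nonzero, pairwise nonparallel vectors that contains a basis of every
intersection $\bigcap_iV^i(j_i)$.  The corresponding {\em
tropicalization} of $\cF$ consists of the valuated matroid
$B\mapsto\val(\det B)$ on $\cG$ and the flats $E^i(j)=\cG\cap V^i(j)$.
\end{definition}

There are only finitely many intersections, so generating sets exist.
Adding a vector on a new line to a generating set gives another one.
The realizations allowed in \cite[Definitions 3.5 and 5.8]{KhM} are
generating sets, since there every intersection is the span of a flat.

\begin{remark}
A tropicalization is a tropical toric vector bundle.  Indeed, let
$\sigma$ be a maximal cone.  Klyachko's compatibility condition
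\cite[Theorem 2.2.1]{Kly} provides a decomposition
$V=\bigoplus_{\bu\in M}V_\bu$ with
$V^i(j)=\bigoplus_{\bu\cdot\bv_i\geq j}V_\bu$ for
$\rho_i\subseteq\sigma$.  The subspace
$\bigcap_{\rho_i\subseteq\sigma}V^i(\bu\cdot\bv_i)
=\bigoplus_{\bu'\in\bu+\sigma^\vee}V_{\bu'}$ is spanned by elements of
$\cG$, so some of these project to a basis of $V_\bu$.  Give them the
character $\bu$.  By triangularity the vectors so chosen form a basis
$B_\sigma$ of $V$.  Those with $\bu\cdot\bv_i\geq j$ lie in $V^i(j)$,
and span it by a dimension count.
\end{remark}

\section{Splitting and global sections} \label{s:properties}

In this section we prove the first two parts of Theorem~\ref{t:main}.
For $\bw\in\cG$, define $\bd_\bw\in\mathbb Z^s$ by the rule that
$\bw\in E^i(j)$ if and only if $j\leq(\bd_\bw)_i$.

\subsection{Direct sums of line bundles}

Direct sums are formed by taking the direct sum of the valuated
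matroids and the disjoint unions of the flats $E^i(j)$.  A line bundle
is a bundle of rank one.

\begin{definition}
The sheaf $\cE$ is {\em partially modular} if
$$\big(E^i(k+1)\meet E^{i'}(l),\ E^i(k)\meet E^{i'}(l+1)\big)$$
is a modular pair for all $i,i',k,l$.  It is {\em tropically minimal}
if no proper subposet of its lattice of flats both contains every
$E^i(j)$ and is the lattice of flats of a matroid.
\end{definition}

\begin{proposition} \label{p:split}
Let $\cE$ be a partially modular tropical toric vector bundle on
$\trop(\mathbb P^1)$.  Then there is a basis $B$ of $\cM$ such that
each $E^i(j)$ is spanned by a subset of $B$.  If $\cE$ is also
tropically minimal, then it is a direct sum of line bundles.
\end{proposition}

\begin{proof}
Put $C_{k,l}=E^1(k)\meet E^2(l)$ and $r_{k,l}=\rk(C_{k,l})$.  Let
$B\subseteq\cG$ be minimal such that $B\cap C_{k,l}$ spans $C_{k,l}$
for all $k,l$; the set $\cG$ itself has this property.  Both $\cG$ and
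the $E^i(j)$ occur among the $C_{k,l}$, so for the first claim it
suffices to show that $|B|=r$.

Let $B_{k,l}=\{\bw\in B:\bd_\bw=(k,l)\}$.  Each $\bw\in B_{k,l}$ is a
coloop of $B\cap C_{k,l}$.  Otherwise it could be dropped from $B$,
because every $C_{k',l'}$ that contains $\bw$ contains $C_{k,l}$.
Removing these coloops leaves $B\cap(C_{k+1,l}\cup C_{k,l+1})$, which
spans $C_{k+1,l}\join C_{k,l+1}$.  By partial modularity,
$$|B_{k,l}|=r_{k,l}-\rk(C_{k+1,l}\join C_{k,l+1})
=r_{k,l}-r_{k+1,l}-r_{k,l+1}+r_{k+1,l+1}.$$
The sum over all $k,l$ telescopes to $|B|=r$.

The flats spanned by subsets of $B$ form a Boolean lattice containing
every $E^i(j)$.  If $\cE$ is tropically minimal there are no other
flats, so $\cG=B$ as $\cM$ is simple.  Then $\cM$ has only one basis,
and $\cE$ is the direct sum over $\bw\in B$ of the line bundles with
ground set $\{\bw\}$ and flats $E^i(j)\cap\{\bw\}$.
\end{proof}

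\subsection{Global sections}

Sections are counted by the parliament of polytopes.

\begin{definition}
For $\bw\in\cG$ let $P_\bw=\{\bu\in M_{\mathbb R}:
\bu\cdot\bv_i\leq(\bd_\bw)_i\text{ for all }i\}$, which is bounded as
$\Sigma$ is complete.  Set
$h^0(\cE)_\bu=\rk\{\bw\in\cG:\bu\in P_\bw\}$ and
$h^0(\cE)=\sum_{\bu\in M}h^0(\cE)_\bu$.
\end{definition}

\begin{proposition} \label{p:h0}
If $\cE$ is a tropicalization of $\cF$, then
$h^0(\cE)_\bu=h^0(\cF)_\bu$ for all $\bu\in M$.
\end{proposition}

\begin{proof}
We have $\bu\in P_\bw$ exactly when
$\bw\in\bigcap_iV^i(\bu\cdot\bv_i)$.  These $\bw$ span that
intersection, whose dimension is $h^0(\cF)_\bu$ by
Proposition~\ref{p:classical}.
\end{proof}

\section{Stability} \label{s:stability}

In this section $X_\Sigma$ is projective and polarized, and we prove
the last two parts of Theorem~\ref{t:main}.

\subsection{Stability and tropicalization}

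\begin{definition}
The {\em slope} of a tropical toric reflexive sheaf $\cE$ of rank $r$
is
$$\mu(\cE)=\frac1r\sum_i\sum_{j\in\mathbb Z}
h_i\,j\big(\rk(E^i(j))-\rk(E^i(j+1))\big).$$
The {\em subsheaf} $\cE_F$ given by a flat $F$ has matroid $\cM|_F$
and flats $E^i(j)\meet F$.  We call $\cE$ {\em stable} if
$\mu(\cE_F)<\mu(\cE)$ for all flats $\emptyset<F<\cG$, and {\em
semistable} if the weak inequalities hold.
\end{definition}

Fix $j_0$ with $E^i(j_0)=\cG$ for all $i$, and put $c=j_0\sum_ih_i$.
Summation by parts gives
\begin{equation} \label{e:slope}
\mu(\cE)=c+\frac1r\sum_i\sum_{j>j_0}h_i\rk(E^i(j)).
\end{equation}
This formula holds with the same $j_0$ and $c$ for subsheaves, and for
the quotients defined below.  When $\cE$ is a tropicalization it also
computes $\mu(W)$, with $\dim W$ and $\dim(W\cap V^i(j))$ in place of
the ranks.

\begin{proposition} \label{p:stab}
If $\cF$ is stable, or semistable, then so is every tropicalization
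$\cE$ of $\cF$.  Any generating set can be enlarged so that both
converses hold for all polarizations.
\end{proposition}

\begin{proof}
If $F$ is a nonempty flat with linear span $W$, then $\rk(F)=\dim W$
and $\rk(E^i(j)\meet F)\leq\dim(W\cap V^i(j))$.  So
$\mu(\cE_F)\leq\mu(W)$ by \eqref{e:slope}, with equality when $\cG$
contains a basis of every $W\cap V^i(j)$.  In particular
$\mu(\cE)=\mu(V)$, and the first claim follows from
Proposition~\ref{p:classical}.

The dimension and slope of a subspace $W$ depend only on the array
$(\dim(W\cap V^i(j)))_{i,j}$, and only finitely many arrays occur.
Choose one $W$ for each array, and enlarge $\cG$ to contain a basis of
every $W\cap V^i(j)$ for the chosen $W$.  Each slope of a proper
nonzero subspace is now $\mu(\cE_F)$ for a proper nonempty flat $F$,
so Proposition~\ref{p:classical} gives the converses.
\end{proof}

\subsection{Jordan-H\"older and Harder-Narasimhan filtrations}

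\begin{definition}
For flats $Y<Z$, the {\em quotient} $\cE_{Z/Y}$ has matroid
$(\cM|_Z)/Y$ and flats $(E^i(j)\meet Z)\join Y$.  Here the lattice of
flats of $(\cM|_Z)/Y$ is identified with the interval $[Y,Z]$, with
ranks lowered by $\rk(Y)$.  Slope and stability refer only to this
lattice, so parallel elements in the contraction do no harm.

A chain of flats $\emptyset=F_0<\dots<F_m=\cG$ is a {\em
Jordan-H\"older filtration} if the quotients $\cE_{F_k/F_{k-1}}$ are
stable of slope $\mu(\cE)$.  It is a {\em Harder-Narasimhan
filtration} if they are semistable with strictly decreasing slopes.
\end{definition}

Modularity enters only through the following identity.

\begin{lemma} \label{l:rank}
Let $A$ be a modular flat, let $Y\leq F\leq Z$ be flats, and put
$R=((A\meet Z)\join Y)\meet F$.  Then
$$\rk(R)-\rk(Y)=\rk(A\meet F)-\rk(A\meet Y).$$
\end{lemma}

\begin{proof}
From $A\meet F\leq R\leq F$ we get $A\meet R=A\meet F$, and from
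$Y\leq R\leq A\join Y$ we get $A\join R=A\join Y$.  Now subtract
\eqref{e:modular} for $(A,Y)$ from \eqref{e:modular} for $(A,R)$.
\end{proof}

Suppose that all the $E^i(j)$ are modular.  Let $A$ run through the
finite list of nonempty flats $E^i(j)$ with $j>j_0$, repetitions
included, and give $A=E^i(j)$ the weight $t_A=h_i$.  For flats $Y<Z$
set
\begin{equation} \label{e:chord}
\delta_A(Y,Z)=\frac{\rk(A\meet Z)-\rk(A\meet Y)}{\rk(Z)-\rk(Y)},
\qquad \mu(Y,Z)=c+\sum_At_A\,\delta_A(Y,Z).
\end{equation}
The case $F=Z$ of Lemma~\ref{l:rank} shows that
$0\leq\delta_A(Y,Z)\leq1$.

By the lemma and \eqref{e:slope}, the subsheaf of $\cE_{Z/Y}$ given by
a flat $Y<F\leq Z$ has slope $\mu(Y,F)$.  So $\cE_{Z/Y}$ has slope
$\mu(Y,Z)$, and it is stable exactly when $\mu(Y,F)<\mu(Y,Z)$ for all
$Y<F<Z$.  In this case we call the interval $[Y,Z]$ stable, and
similarly for semistable.

Now $\mu(Y,Z)$ is the slope of the chord from $p(Y)$ to $p(Z)$, where
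$$p(F)=\Big(\rk(F),\ c\rk(F)+\sum_At_A\rk(A\meet F)\Big)\in\mathbb R^2.$$
It is therefore the average of the slopes of the strict steps in any
chain from $Y$ to $Z$, weighted by their differences in rank.  We
refer to this as {\em averaging}.

\begin{theorem}[Jordan-H\"older filtration] \label{t:JH}
A semistable tropical toric reflexive sheaf $\cE$ whose flats $E^i(j)$
are modular has a Jordan-H\"older filtration.
\end{theorem}

\begin{proof}
Take a longest chain $\emptyset=F_0<\dots<F_m=\cG$ whose steps all
have slope $\mu(\cE)$, and let $F_{k-1}<F<F_k$.  If
$\mu(F_{k-1},F)>\mu(\cE)$, then $\mu(\emptyset,F)>\mu(\cE)$ by
averaging, contrary to semistability.  If $\mu(F_{k-1},F)=\mu(\cE)$,
then also $\mu(F,F_k)=\mu(\cE)$, and inserting $F$ lengthens the
chain.  So every step is stable.
\end{proof}

The next lemma is needed only for the uniqueness of the
Harder-Narasimhan filtration.  None of the flats $G$, $Y$, $Z$ in it
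is assumed to be modular.

\begin{lemma} \label{l:compare}
Suppose that the $E^i(j)$ are modular.  If $[Y,Z]$ is semistable, and
$G$ is a flat with $G\meet Y\neq G\meet Z$, then
$\mu(G\meet Y,G\meet Z)\leq\mu(Y,Z)$.
\end{lemma}

\begin{proof}
We prove this for all real weights $t_A\geq0$ in \eqref{e:chord} at
once, by induction on $\rk(Z)-\rk(Y)$.  Write $F'$ for $G\meet F$.

Suppose first that $[Y,Z]$ is not stable, so $\mu(Y,F)=\mu(Y,Z)$ for
some $Y<F<Z$.  By averaging, $[Y,F]$ and $[F,Z]$ are both semistable
of slope $\mu(Y,Z)$.  By induction each strict step of
$Y'\leq F'\leq Z'$ has slope at most $\mu(Y,Z)$, and averaging gives
the claim.

Now suppose that $[Y,Z]$ is stable, but $\mu(Y',Z')>\mu(Y,Z)$.  Then
some $A$ satisfies
$$0\leq\delta_A(Y,Z)<\delta_A(Y',Z')\leq1.$$
Since $\delta_A(Y',Z')>0$ we have $A\meet Z\not\leq Y$, so
$F=(A\meet Z)\join Y$ is strictly larger than $Y$.  By
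Lemma~\ref{l:rank}, $\delta_A(Y,F)=1>\delta_A(Y,Z)$.  In particular
$F\neq Z$, which settles the case $\rk(Z)-\rk(Y)=1$.

Increase $t_A$, keeping the other weights fixed.  For large $t_A$ we
have $\mu(Y,F)>\mu(Y,Z)$.  As stability consists of finitely many
strict linear inequalities in the weights, there is a first value of
$t_A$ at which $[Y,Z]$ is not stable, and at this value it is still
semistable.  The difference $\mu(Y',Z')-\mu(Y,Z)$ has only grown, so
this contradicts the first case.
\end{proof}

\begin{theorem}[Harder-Narasimhan filtration] \label{t:HN}
A tropical toric reflexive sheaf whose flats $E^i(j)$ are modular has
exactly one Harder-Narasimhan filtration.
\end{theorem}

\begin{proof}
Start with $F_0=\emptyset$.  While $F_{k-1}\neq\cG$, let $F_k$ be
maximal among the flats $F>F_{k-1}$ that maximize $\mu(F_{k-1},F)$.
Each $[F_{k-1},F_k]$ is then semistable.  Maximality gives
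$\mu(F_{k-1},F_{k+1})<\mu(F_{k-1},F_k)$, so
$\mu(F_k,F_{k+1})<\mu(F_{k-1},F_k)$ by averaging.  This proves
existence.

Conversely, let $F_0<\dots<F_m$ be any Harder-Narasimhan filtration,
with slopes $\mu_1>\dots>\mu_m$.  For a flat $G>F_{k-1}$ consider the
chain
$$F_{k-1}=G\meet F_{k-1}\leq G\meet F_k\leq\dots\leq G\meet F_m=G.$$
By Lemma~\ref{l:compare} the step from $G\meet F_{l-1}$ to
$G\meet F_l$, if strict, has slope at most $\mu_l$.  Averaging gives
$\mu(F_{k-1},G)\leq\mu_k$.  Equality requires that no step with $l>k$
be strict, that is, $G\leq F_k$.  So $F_k$ is the largest flat
maximizing $\mu(F_{k-1},\cdot)$, and is determined by $F_{k-1}$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.  We end with two
examples on the role of modularity.

\begin{example}
Take the uniform matroid $U_{3,4}$ on $\cG=\{1,2,3,4\}$, over
$\trop(\mathbb P^1)$, where $h_1=h_2=1$.  Its modular flats are
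$\emptyset$, $\cG$, and the singletons.  Let $E^i(j)=\cG$ for
$j\leq0$, and let the $E^i(j)$ with $j>0$ be empty unless listed.
\begin{enumerate}
\item If $E^1(1)=\{1\}$ and $E^2(1)=\{2\}$, then the Harder-Narasimhan
filtration is $\emptyset<\{1,2\}<\cG$, with slopes $1$ and $0$.  Its
middle term is not modular.  So the extra hypothesis for uniqueness in
\cite[Theorem 7.25]{KhM} is not automatic.

\item Let $E^1(1)=E^1(2)=\{1,2\}$ and $E^2(1)=\{3,4\}$, a variant of
\cite[Example 6.5(2)]{KhM}.  This bundle is semistable of slope $2$,
and the proper flats of slope $2$ are $\{1\}$, $\{2\}$, and $\{1,2\}$.
The quotient $\cE_{\cG/\{1,2\}}$ has slope $1$, so both
$\emptyset<\cG$ and $\emptyset<\{1,2\}<\cG$ are Harder-Narasimhan
filtrations.

A Jordan-H\"older filtration would have $F_1=\{1\}$, up to symmetry.
Each $F_2$ of rank two then gives some quotient of slope $1$, while
$\cE_{\cG/\{1\}}$ has slope $2$ and a subsheaf of slope $3$, given by
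$\{1,2\}$.  So there is no such filtration.  Thus Theorems~\ref{t:JH}
and \ref{t:HN} both fail if the hypothesis on the $E^i(j)$ is dropped.
\hfill$\diamondsuit$
\end{enumerate}
\end{example}

\end{document}
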